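\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ZZ}{{\mathbb Z}/2{\mathbb Z}}

\begin{document}
\baselineskip=15pt

\title[A short proof for pseudo-real Higgs bundles]{A short proof of the
Donaldson--Uhlenbeck--Yau correspondence for pseudo-real principal Higgs bundles}
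\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Garc\'{\i}a-Prada and Hurtubise showed that a pseudo-real principal Higgs
bundle on a compact K\"ahler manifold is polystable exactly when it carries an
invariant Einstein--Hermitian structure. We give a short proof, which treats
bundles with and without a Higgs field at once. The Harder--Narasimhan reduction,
the socle reduction and the tensor product theorem for Higgs sheaves are all
replaced by one elementary operation: a destabilizing filtration is added to its
conjugate. Either the sum is an invariant destabilizing filtration, or the two
filtrations split each other. We also recover the correspondence with twisted
representations of the extended fundamental group, after correcting one of its
numerical hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension
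$n\geq 1$, and $\sigma_X$ is an anti-holomorphic involution of $X$ with
$\sigma_X^*\omega=-\omega$. The structure group is a connected complex reductive
group $G$, with Lie algebra $\fg$ and an anti-holomorphic involutive automorphism
$\sigma_G$. We choose a maximal compact subgroup $K$ preserved by $\sigma_G$, and
an element $c\in K$ which is central in $G$ and fixed by $\sigma_G$.

A pseudo-real principal Higgs $G$--bundle $(E,\rho,\theta)$ is a principal Higgs
$G$--bundle $(E,\theta)$ with a compatible anti-holomorphic lift $\rho$ of
$\sigma_X$ whose square is $c$ (Definition \ref{def-pr}). The case $\theta=0$ is
that of pseudo-real principal $G$--bundles. Stability for these objects is tested
only on $\rho$--invariant parabolic subalgebra bundles. Our purpose is to give
short proofs of the following results of Biswas, Garc\'{\i}a-Prada and Hurtubise
\cite{BGH}.

\begin{proposition}\label{intro-prop}
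Forgetting $\rho$ has no effect on semistability or polystability: the triple
$(E,\rho,\theta)$ has either property exactly when the pair $(E,\theta)$ has it.
\end{proposition}

This is contained in Corollary \ref{cor-key} and Corollary \ref{cor-poly}. The
main theorem is the next one \cite[Theorem 1.2 and Proposition 1.4]{BGH}.

\begin{theorem}\label{main}
For a pseudo-real principal Higgs $G$--bundle $(E,\rho,\theta)$ on $X$, these
conditions are equivalent:
\begin{enumerate}
\item $(E,\rho,\theta)$ is polystable.
\item $(E,\theta)$ has an Einstein--Hermitian reduction $E_K\subset E$ with
$\rho(E_K)=E_K$.
\end{enumerate}
\end{theorem}

Propositions \ref{prop-exist} and \ref{prop-inv} show that (1) implies (2), and
Proposition \ref{prop-conv} is the converse.

Let $p:\widetilde X\to X$ be a universal cover. The lifts of ${\rm Id}_X$ and of
$\sigma_X$ to $\widetilde X$ form a group $\Gamma$, and the homomorphism
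$\eta:\Gamma\to\ZZ=\{0,1\}$ recording which of the two is lifted has kernel
$\pi_1(X)$. Take $\widetilde x_0$ over a point $x_0\neq\sigma_X(x_0)$. Projecting a
path from $\widetilde x_0$ to $\gamma\widetilde x_0$ identifies $\Gamma$ with the
extended fundamental group $\Gamma(X,x_0)$ of \cite{BGH}. For $H=K$ or $G$, put
$\widetilde H=H\rtimes(\ZZ)$, the action being by $\sigma_G$. Let
$\Hom_c(\Gamma,\widetilde H)$ consist of the maps $\delta:\Gamma\to\widetilde H$
which lift $\eta$ and satisfy
$$
\delta(\gamma\gamma')\,=\,c^{\eta(\gamma)\eta(\gamma')}\delta(\gamma)\delta(\gamma')\,.
$$
Such a map is called completely reducible if $\delta(\pi_1(X))$ has reductive
Zariski closure in $G$. Equivalently, $\delta|_{\pi_1(X)}$ is an irreducible
homomorphism to a Levi subgroup. Writing $E(\chi)$ for the line bundle
associated to a character $\chi$ of $G$, consider the conditions
\begin{equation}\label{num}
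\int_X c_2(\ad(E))\wedge\omega^{n-2}=0\,,\qquad
c_1(E(\chi))=0\in H^2(X,{\mathbb Q})\ \text{ for all }\chi\,,
\end{equation}
the first of which is void when $n=1$.

\begin{theorem}\label{reps}
There are natural bijections
\begin{enumerate}
\item between the $K$--conjugacy classes in $\Hom_c(\Gamma,\widetilde K)$ and the
isomorphism classes of polystable pairs $(E,\rho)$ satisfying \eqref{num};
\item between the $G$--conjugacy classes of completely reducible elements of
$\Hom_c(\Gamma,\widetilde G)$ and the isomorphism classes of polystable triples
$(E,\rho,\theta)$ satisfying \eqref{num}.
\end{enumerate}
In both cases \eqref{num} may be replaced by the vanishing of all rational
characteristic classes of $E$ of positive degree.
\end{theorem}

Theorem \ref{reps} is proved in Section \ref{sec4}. The formulation by
characteristic classes is the one in the abstract of \cite{BGH}. Theorem 1.3 and
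Proposition 1.5 there ask only that each $E(\chi)$ have degree zero. That is the
same as \eqref{num} if $n=1$ or $G$ is semisimple, but it is too weak in general
(Remark \ref{rem-num}).

We now compare with earlier work. The difficulty in Theorem \ref{main} is to
control parabolic reductions which are not invariant. In \cite{BH}, for curves,
and in \cite{BGH}, this is done with canonical reductions. These are built from
the Harder--Narasimhan and socle filtrations of $\ad(E)$ following \cite{AB}, and
the Higgs case calls on the tensor product theorem of \cite{BS}. Another route,
taken in \cite{BCG} for curves, is to redo the analysis with invariant metrics.
We need neither. Like \cite{BGH}, we quote the ordinary correspondence, in which
there is no involution, but Theorem \ref{main} needs only its existence statement
for stable bundles. The passage from invariant to arbitrary reductions is
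Proposition \ref{key}, whose proof uses only sums and intersections of subsheaves
and basic facts about roots.

The sum of two filtrations and the inequality for its degree are known; see
Cornut \cite{Cn}. The alternative behind Proposition \ref{key}, that two points
of a spherical building are opposite or have a midpoint, is familiar from the
theory of complete reducibility \cite{Se}. Lemma \ref{lem-w} is essentially
Ramanathan's \cite{Ra}. Two ideas are retained from \cite{BGH}: taking the
midpoint of a Hermitian structure and its conjugate (Lemma \ref{lem-mid}), and
using a smallest invariant parabolic of degree zero (Proposition
\ref{prop-conv}). The twisted group in Section \ref{sec4} appears in \cite{BCG}
and \cite{BGGM}.

\section{Pseudo-real Higgs bundles and parabolic subalgebra bundles}\label{sec2}

\begin{definition}\label{def-pr}
A \emph{pseudo-real structure} on a $C^\infty$ principal $G$--bundle $E$ is a
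diffeomorphism $\rho$ of $E$ over $\sigma_X$ with $\rho(zg)=\rho(z)\sigma_G(g)$
and $\rho^2(z)=zc$. It induces the involution
$r[z,v]=[\rho(z),d\sigma_G(v)]$ of $\ad(E)$. A \emph{pseudo-real principal Higgs
$G$--bundle} is a triple $(E,\rho,\theta)$ in which $E$ is holomorphic, $\rho$ is
anti-holomorphic, and $\theta\in H^0(X,\ad(E)\otimes\Omega^1_X)$ satisfies
$\theta\wedge\theta=0$ and
\begin{equation}\label{real}
r(\theta(v))\,=\,\theta(d\sigma_X(v))\quad\text{for all real tangent vectors }v\,.
\end{equation}
\end{definition}

Since we shall also deal with Levi reductions of $E$, the rest of this section is
set up more generally. Let $H$ be a connected complex reductive group with Lie
algebra $\fh$, let $(F,\theta)$ be a principal Higgs $H$--bundle, and put
$V=\ad(F)$. Let $r$ be an anti-holomorphic involution of $V$ over $\sigma_X$ which
is fiberwise a conjugate-linear isomorphism of Lie algebras and satisfies
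\eqref{real}.

The degree $\deg S=\int_Xc_1(\det S)\wedge\omega^{n-1}$ of a coherent sheaf is
additive in exact sequences and nonnegative on torsion sheaves. We have
$\deg V=0$. Also $\deg r(S)=\deg S$ for $S\subset V$, because
$c_1(r(S))=-\sigma_X^*c_1(S)$ and $\sigma_X^*\omega=-\omega$.

An open set $U\subset X$ is \emph{big} if its complement is analytic of
codimension at least two. A holomorphic subbundle of $V|_U$ is locally the graph
of a matrix of meromorphic functions, so by Levi's extension theorem it extends
uniquely to a saturated coherent subsheaf of $V$. We identify the two.

\begin{definition}\label{def-st}
A \emph{$\theta$--parabolic} is a holomorphic bundle $\fp\subset V|_U$ of
parabolic subalgebras, over a big open set $U$, in which $\theta|_U$ takes values.
We allow $\fp=V$. The triple $(V,r,\theta)$ is \emph{semistable} (respectively,
\emph{stable}) if $\deg\fp\leq0$ (respectively, $\deg\fp<0$) for every
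$r$--invariant $\theta$--parabolic $\fp\neq V$. Dropping the word
``$r$--invariant'' defines semistability and stability of $(F,\theta)$.
\end{definition}

Let $\fp$ be a $\theta$--parabolic, with bundle of nilpotent radicals $\fu$. Then
$\deg\fu=\deg\fp$, because a connected reductive group acts trivially on the
determinant of its Lie algebra. A \emph{Levi subalgebra bundle} of $\fp$ is a
holomorphic bundle of subalgebras $\fl$ with $\fp=\fl\oplus\fu$. Suppose that
$\theta$ takes values in such an $\fl$. We shall use two standard facts.

\begin{itemize}
\item[(L1)] We have $\fl=\ad(F_L)$ for a holomorphic reduction $F_L\subset F$ to a
Levi subgroup $L$, defined over all of $X$. Indeed, the pair $(\fp,\fl)$ is a
section of $F/L$ over $U$. It extends by Hartogs' theorem, as $H/L$ is affine.

\item[(L2)] If $\fq\neq\fl$ is a $\theta$--parabolic of $\fl$, then $\fq\oplus\fu$
is a $\theta$--parabolic of $V$. Its rank is smaller than that of $\fp$, and its
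degree is $\deg\fq+\deg\fp$.
\end{itemize}

For a finite decreasing filtration $A=(A^k)_{k\in\mathbb Z}$ of a coherent sheaf,
put
$$
w(A)\,=\,\sum_k k\deg(A^k/A^{k+1})\,.
$$
For a filtration of $V$ this equals $\sum_k\deg A^k$, since $\deg V=0$.

Call $\xi\in\fh$ \emph{integral} if $\ad\xi$ is diagonalizable with integer
eigenvalues, and let $\fh^k(\xi)$ be the sum of its eigenspaces with eigenvalue
at least $k$. The stabilizer of this filtration is the parabolic subgroup
$P(\xi)$ with Lie algebra $\fh^0(\xi)$. A \emph{parabolic filtration} of $V$ is
one of the form $A^k=F_P(\fh^k(\xi))$, where $F_P$ is a holomorphic reduction of
$F$ to $P(\xi)$ over a big open set.

\begin{lemma}\label{lem-w}
Every parabolic subalgebra bundle $\fp$ is the term $A^0$ of a parabolic
filtration with $w(A)=m\deg\fp$ for some $m>0$. For any parabolic filtration $A$,
both $w(A)$ and $\deg A^0$ are linear combinations, with positive coefficients,
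of the degrees of the maximal parabolic subalgebra bundles containing $A^0$.
\end{lemma}

\begin{proof}
Let $P$ be a standard parabolic subgroup, and let $I$ be the set of simple roots
that are not roots of its Levi factor. The maximal parabolic subgroups
$P_\alpha\supset P$ are indexed by $\alpha\in I$. The weight $\chi_P$ of
$\det\Lie(P)$ is a positive rational combination of the fundamental weights
$\varpi_\alpha$, $\alpha\in I$. In particular $\chi_{P_\alpha}$ is a positive
multiple of $\varpi_\alpha$.

For integral $\xi$ in the Cartan subalgebra, the line
$\bigotimes_k\det(\fh^k(\xi)/\fh^{k+1}(\xi))^{\otimes k}$ has weight
$\kappa(\xi,\cdot)$, where $\kappa$ is the Killing form. As
$\kappa(\xi,\alpha^\vee)$ is a positive multiple of $\alpha(\xi)$, we have
$P(\xi)=P$ exactly when $\kappa(\xi,\cdot)$ is a positive combination of the
$\chi_{P_\alpha}$, $\alpha\in I$. An integer relation among characters of $P$
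gives an isomorphism of line bundles on a big open set, and therefore the same
relation among degrees. This proves the second assertion. For the first, choose
$\xi$ with $\kappa(\xi,\cdot)=m\chi_P$, where $m$ is a positive integer making
$\xi$ integral.
\end{proof}

In particular, (semi)stability of $(F,\theta)$ can be tested on maximal
parabolics, as in the usual definition.

\begin{proposition}\label{key}
Let $\fp$ be a $\theta$--parabolic of degree $d\geq0$. At least one of the
following holds.
\begin{enumerate}
\item There is an $r$--invariant $\theta$--parabolic $\fq\neq V$ with
$\deg\fq\geq0$, and with $\deg\fq>0$ if $d>0$.
\item $d=0$, and $\fp\cap r(\fp)$ is a Levi subalgebra bundle of $\fp$ over a big
open set.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a parabolic filtration $A$ with $A^0=\fp$ and $w(A)=md$, $m>0$. Put $B=r(A)$,
so that $w(B)=md$, and define
$$
C^k\,=\,\sum_{i}A^i\cap B^{k-i}\,\subset\,V\,.
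$$
This filtration is $r$--invariant, and $\theta$ takes values in
$A^0\cap B^0\subset C^0$. The inclusions
$$
A^i\cap B^{k-i}\,\subset\,C^k\,\subset\,A^{i+1}+B^{k-i}
$$
show that $C^k$ and $B^{k-i}$ induce the same subsheaf of $A^i/A^{i+1}$. So on
this quotient the filtration induced by $C$ is that induced by $B$, shifted by
$i$. Summing over $i$ and using additivity of the degree, we get
$w(C)=w(A)+w(B)$. Now replace each $C^k$ by its saturation. This cannot lower
$\sum_k\deg C^k$, so
\begin{equation}\label{ineq}
w(C)\,\geq\,2md\,.
\end{equation}

We check that $C$ is a parabolic filtration. For $x$ in a dense open set, the
fiber $C^k_x$ is $\sum_iA^i_x\cap B^{k-i}_x$. Any two parabolic subalgebras of
$V_x\cong\fh$ contain a common Cartan subalgebra, and in it we can choose integral
elements $\xi,\xi'$ defining $A_x,B_x$. Then $C_x$ is the filtration defined by
$\xi+\xi'$. Filtrations defined by integral elements with bounded eigenvalues
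form finitely many $H$--orbits, each of them compact. By continuity and
connectedness, $C_x$ lies in a single one of these orbits for all $x$ in the big
open set where the $C^k$ are subbundles. This is what was to be checked.

Suppose that $C^0\neq V$. By \eqref{ineq} and Lemma \ref{lem-w}, some maximal
parabolic subalgebra bundle $\fm\supset C^0$ has $\deg\fm\geq0$, with strict
inequality if $d>0$. The bundle $r(\fm)$ also contains $C^0$ and has the same
degree. Hence $\fq=\fm\cap r(\fm)$ is an $r$--invariant $\theta$--parabolic. The
only maximal ones containing it are $\fm$ and $r(\fm)$, so $\deg\fq$ is a positive
multiple of $\deg\fm$ by Lemma \ref{lem-w}. Thus (1) holds.

Suppose that $C^0=V$. Then $\xi+\xi'$ is central, so the map
$\fu\oplus r(\fp)=A^1\oplus B^0\to V$ is generically an isomorphism. Its
determinant is a nonzero section of a line bundle on $X$ of degree $-2d\leq0$.
Therefore $d=0$ and the determinant has no zeros. Wherever $\fp$ and $r(\fp)$ are
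subbundles we then have $V=\fu\oplus r(\fp)$, and hence
$\fp=\fu\oplus(\fp\cap r(\fp))$. Thus (2) holds.
\end{proof}

\begin{corollary}\label{cor-key}
The triple $(V,r,\theta)$ is semistable if and only if $(F,\theta)$ is. If
$(V,r,\theta)$ is stable, then $(F,\theta)$ has a holomorphic reduction to a
stable principal Higgs $M$--bundle $(F_M,\theta)$ on $X$, where $M$ is a Levi
subgroup of $H$, possibly $H$ itself.
\end{corollary}

\begin{proof}
The first assertion is the case $d>0$ of Proposition \ref{key}. For the second,
take a $\theta$--parabolic $\fp$ of smallest rank among those of nonnegative
degree; $V$ is one of them. Stability excludes (1), so $\fp\cap r(\fp)$ is a Levi
subalgebra bundle of $\fp$, and $\theta$ takes values in it. It gives a reduction
$F_M$ by (L1). The pair $(F_M,\theta)$ is stable by (L2) and the choice of $\fp$.
\end{proof}

\section{Polystability and invariant Einstein--Hermitian structures}\label{sec3}

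The following is the definition of \cite{BGH}; the stable case is
$\fl=\fp=\ad(E)$.

\begin{definition}\label{def-poly}
The triple $(E,\rho,\theta)$ is \emph{semistable} if $(\ad(E),r,\theta)$ is. It is
\emph{polystable} if, in addition, there are an $r$--invariant parabolic
subalgebra bundle $\fp\subset\ad(E)$ over $X$ and an $r$--invariant Levi
subalgebra bundle $\fl\subset\fp$, such that $\theta$ takes values in $\fl$ and
$(\fl,r,\theta)$ is stable.
\end{definition}

A \emph{Hermitian structure} $h$ on $E$ is a $C^\infty$ reduction $E_K\subset E$.
Let $\tau$ be the conjugation of $\ad(E)$ with respect to $\ad(E_K)$. A section $s$
of $\ad(E)$ is \emph{Hermitian} for $h$ if $\tau(s)=-s$. By the polar
decomposition, every Hermitian structure is $\exp(s)h$ for exactly one such $s$.
Put $\theta^*(v)=-\tau(\theta(v))$. Let $\nabla$ be the Chern connection of $h$,
let ${\mathcal K}(\nabla)$ be its curvature, and let $\Lambda$ be contraction with
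$\omega$. The structure $h$ is \emph{Einstein--Hermitian} if
\begin{equation}\label{EH}
\Lambda({\mathcal K}(\nabla)+[\theta,\theta^*])\,=\,\lambda
\end{equation}
for some $\lambda$ in the center of $\fg$. The left side is a section of
$\ad(E_K)$, so $\lambda\in\Lie(K)$.

We quote two results, neither of which involves an involution. The first is in
\cite{RS} and \cite[Theorem 0.1]{AB} for $\theta=0$, and in
\cite[Theorem 4.6]{BS} in general.

\begin{theorem}\label{HK}
A principal Higgs bundle on $X$ with connected reductive structure group has an
Einstein--Hermitian structure if and only if it is polystable in the usual sense.
In particular, a stable one has such a structure.
\end{theorem}

The second is the standard consequence of the Chern--Weil formula for subsheaves
\cite[Lemma 3.2 and Proposition 3.3]{Si1}.

\begin{lemma}\label{CW}
Let $(W,\varphi)$ be a Higgs vector bundle with an Einstein--Hermitian metric, and
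let $S\neq0$ be a saturated $\varphi$--invariant subsheaf. The slope of $S$ is at
most that of $W$. If the slopes are equal, then $S$ is a subbundle, preserved by
the Chern connection and by $\varphi^*$.
\end{lemma}

\begin{proposition}\label{prop-exist}
If $(E,\rho,\theta)$ is polystable, then $(E,\theta)$ has an Einstein--Hermitian
structure.
\end{proposition}

\begin{proof}
Let $\fl$ be as in Definition \ref{def-poly}, and write $\fl=\ad(E_L)$ using (L1).
Corollary \ref{cor-key}, applied to $E_L$, gives a stable reduction
$(E_M,\theta)$. By Theorem \ref{HK} it has an Einstein--Hermitian reduction to a
maximal compact subgroup of $M$. After conjugating $M$, we may assume that this
subgroup lies in $K$. The induced Hermitian structure on $E$ satisfies \eqref{EH}
with $\lambda$ central in $\Lie(M)$. It remains to see that $\lambda$ is central
in $\fg$.

The operator $T=\ad(\sqrt{-1}\lambda)$ on $\fg$ is self-adjoint and traceless. The
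sum $\fg_+$ of its eigenspaces with nonnegative eigenvalue is a parabolic
subalgebra containing $\Lie(M)$, so $E_M(\fg_+)$ is a $\theta$--parabolic. Take the
trace of \eqref{EH} on this bundle and integrate. The commutator contributes
nothing, so $\deg E_M(\fg_+)$ is a positive multiple of
$\operatorname{trace}(T|_{\fg_+})$. But $(E,\theta)$ is semistable by Corollary
\ref{cor-key}. Hence $T$ has no positive eigenvalue, and $T=0$.
\end{proof}

The next lemma will be used again in Section \ref{sec4}.

\begin{lemma}\label{lem-mid}
Let $\rho$ be a pseudo-real structure on a $C^\infty$ principal $G$--bundle. Let
$\mathcal M$ be a nonempty set of Hermitian structures, preserved by $\rho$ and by
a group $\mathcal A$ of gauge transformations. Assume that $\exp(ts)\in\mathcal A$
for all real $t$ whenever $s$ is Hermitian for $h$ and both $h$ and $\exp(s)h$ lie
in $\mathcal M$. Then $\mathcal M$ has a $\rho$--invariant element, and any two
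such elements differ by an element of $\mathcal A$ commuting with $\rho$.
\end{lemma}

\begin{proof}
If $s$ is Hermitian for $h$, then $r(s)$ is Hermitian for $\rho(h)$, and
$\rho(\exp(s)h)=\exp(r(s))\rho(h)$. Take $h\in\mathcal M$ and write
$\rho(h)=\exp(s)h$. Since $c\in K$, applying $\rho$ gives $h=\exp(r(s))\rho(h)$.
Also $h=\exp(-s)\rho(h)$, and $s$ is Hermitian for $\exp(s)h$ because it commutes
with $\exp(s)$. Uniqueness in the polar decomposition gives $r(s)=-s$. So the
element $\exp(s/2)h$ of $\mathcal M$ satisfies
$$
\rho(\exp(s/2)h)\,=\,\exp(-s/2)\exp(s)h\,=\,\exp(s/2)h\,.
$$
If instead $h$ and $\exp(s)h$ are both invariant, the same uniqueness gives
$r(s)=s$, so $\exp(s)$ commutes with $\rho$.
\end{proof}

\begin{proposition}\label{prop-inv}
If $(E,\theta)$ has an Einstein--Hermitian structure, then it has a
$\rho$--invariant one, unique up to automorphisms of $(E,\rho,\theta)$.
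\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-mid} to the set $\mathcal M$ of Einstein--Hermitian
structures, with ${\mathcal A}={\rm Aut}(E,\theta)$. The map $\rho$ takes the Chern
connection and the form $\theta^*$ of $h$ to those of $\rho(h)$, and $\sigma_X$
changes the sign of $\Lambda$. So if $h$ solves \eqref{EH}, then $\rho(h)$ solves
it with the central element $-d\sigma_G(\lambda)$. Thus $\rho$ preserves
$\mathcal M$.

Let $h$ and $h'=\exp(s)h$ lie in $\mathcal M$, and let $W$ be the vector bundle
associated to an irreducible $G$--module with a $K$--invariant inner product. Then
$h$ and $h'$ give Einstein--Hermitian metrics on $(W,\theta)$, with the same
constant, since it is determined by the slope. Lemma \ref{CW}, applied to the
diagonal in $(W,h)\oplus(W,h')$, shows that the two metrics have the same Chern
connection and the same $\theta^*$. As $h'=h(e^{-2s}\,\cdot\,,\cdot)$, the positive
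endomorphism $e^{-2s}$ of $W$ is parallel and commutes with $\theta$. The same is
then true of its logarithm. This holds for all irreducible modules, so
$\nabla s=0$ and $[s,\theta]=0$. Hence $\exp(ts)\in\mathcal A$ for all $t$.
\end{proof}

\begin{proposition}\label{prop-conv}
If $(E,\theta)$ has a $\rho$--invariant Einstein--Hermitian structure, then
$(E,\rho,\theta)$ is polystable.
\end{proposition}

\begin{proof}
The induced metric on $(\ad(E),\ad\theta)$ is Einstein--Hermitian. By Lemma
\ref{CW}, every $\theta$--parabolic has degree at most zero, so
$(E,\rho,\theta)$ is semistable.

Choose $\fp$ of smallest rank among the $r$--invariant $\theta$--parabolics of
degree zero; $\ad(E)$ is one of them. By Lemma \ref{CW} it is a parallel subbundle
over all of $X$, so all of its fibers are parabolic. It is also preserved by
$\ad\theta^*$. A parabolic subalgebra is its own normalizer, so $\theta^*$ takes
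values in $\fp$, and $\theta$ takes values in $\fl=\fp\cap\tau(\fp)$. The
intersection of a parabolic subalgebra with its conjugate under a compact form is
a Levi subalgebra of it. Moreover $\fl$ is parallel, hence holomorphic, and it is
$r$--invariant because $r$ commutes with $\tau$. Finally, $(\fl,r,\theta)$ is
stable by (L2) and the choice of $\fp$.
\end{proof}

The last three propositions prove Theorem \ref{main}. Combined with Theorem
\ref{HK}, they also give the following.

\begin{corollary}\label{cor-poly}
The triple $(E,\rho,\theta)$ is polystable if and only if $(E,\theta)$ is
polystable.
\end{corollary}

\section{Twisted representations of the extended fundamental group}\label{sec4}

In this section $H$ stands for $K$ or $G$. A \emph{flat pseudo-real $H$--bundle}
$(Q,\rho,D)$ is a $C^\infty$ principal $H$--bundle $Q$, with a map $\rho$ as in
Definition \ref{def-pr} and a flat connection $D$ preserved by $\rho$.

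\begin{lemma}\label{lem-mon}
Isomorphism classes of flat pseudo-real $H$--bundles correspond bijectively to
$H$--conjugacy classes in $\Hom_c(\Gamma,\widetilde H)$. The restriction of
$\delta$ to $\pi_1(X)$ is the monodromy of the corresponding connection.
\end{lemma}

\begin{proof}
Let $\widehat H=H\sqcup H\varepsilon$ be the group with
$\varepsilon g=\sigma_G(g)\varepsilon$ and $\varepsilon^2=c$. Then
$\Hom_c(\Gamma,\widetilde H)$ is the set of homomorphisms $\Gamma\to\widehat H$
lifting $\eta$. Setting $z\varepsilon=\rho(z)$ identifies pseudo-real structures on
$Q$ with extensions of the right action of $H$ to $\widehat H$ in which
$\varepsilon$ covers $\sigma_X$.

Given $(Q,\rho,D)$, choose a horizontal lift $f:\widetilde X\to Q$ of $p$. For
$\gamma\in\Gamma$, the map $f\circ\gamma$ is a horizontal lift of
$\sigma_X^{\eta(\gamma)}\circ p$. Hence $f\circ\gamma=f\cdot\delta(\gamma)^{-1}$
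for a unique $\delta(\gamma)\in H\varepsilon^{\eta(\gamma)}$. The map $\delta$ is a
homomorphism, and changing $f$ conjugates it by an element of $H$.

Given $\delta$, let $Q$ be the quotient of $\widetilde X\times\widehat H$ by
$\gamma(x,g)=(\gamma x,\delta(\gamma)g)$. Project it to $X$ by
$[x,g]\mapsto\sigma_X^j(p(x))$ for $g\in H\varepsilon^j$. It carries the right
action of $\widehat H$, and the flat connection whose leaves are the images of
the $\widetilde X\times\{g\}$. The lift $x\mapsto[x,e]$ and the isomorphism
$[x,g]\mapsto f(x)g$ show that the two constructions are mutually inverse.
\end{proof}

We use the following facts of ordinary non-abelian Hodge theory, as does
\cite{BGH}.

\begin{itemize}
\item[(H1)] Let $(W,\varphi)$ be a Higgs vector bundle with an Einstein--Hermitian
metric, such that $c_1(W)=0$ rationally and $\int_Xc_2(W)\wedge\omega^{n-2}=0$. Then
$\nabla+\varphi+\varphi^*$ is flat \cite[Proposition 3.4]{Si1}.

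\item[(H2)] A Hermitian structure $h$ on a flat $G$--bundle $(Q,D)$ gives a
decomposition $D=\nabla+\psi$, with $\nabla$ preserving $h$ and $\psi$ Hermitian.
It is called \emph{harmonic} if $\nabla^*\psi=0$. This holds if and only if
$\nabla^{0,1}$ is a holomorphic structure for which $\psi^{1,0}$ is a Higgs field.
Harmonic structures exist if and only if the monodromy is completely reducible.
If $h$ and $\exp(s)h$ are both harmonic, with $s$ Hermitian, then $Ds=0$. See
\cite{Co} and \cite[Section 1]{Si2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{reps}]
Let $\mathcal T$ be the set of isomorphism classes of quadruples
$(E,\rho,\theta,h)$, where $h$ is a $\rho$--invariant Hermitian structure and
$D_h=\nabla+\theta+\theta^*$ is flat. We identify both sides of the correspondence
with $\mathcal T$.

For such a quadruple, the $(1,1)$--part of the curvature of $D_h$ is
${\mathcal K}(\nabla)+[\theta,\theta^*]$, so $h$ is Einstein--Hermitian and
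$(E,\rho,\theta)$ is polystable. By flatness, all rational characteristic classes
of positive degree vanish, and in particular \eqref{num} holds. Conversely, a
polystable triple has an invariant Einstein--Hermitian structure $h$, unique up to
automorphisms, by Theorem \ref{main} and Proposition \ref{prop-inv}. If
\eqref{num} holds, then by (H1) the connection $D_h$ is flat on $\ad(E)$ and on
every $E(\chi)$. These representations are jointly faithful on $\fg$, so $D_h$ is
flat. Thus forgetting $h$ identifies $\mathcal T$ with the set of classes of
polystable triples satisfying \eqref{num}. This also proves the last assertion of
the theorem.

The quadruples with $\theta=0$ are the same thing as flat pseudo-real
$K$--bundles. So Lemma \ref{lem-mon} gives (1).

In general, $(E,\rho,D_h)$ is a flat pseudo-real $G$--bundle, and its monodromy is
completely reducible by (H2). Conversely, let $(Q,\rho,D)$ be such a bundle. Since
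$\sigma_X$ is an isometry, $\rho$ preserves the set $\mathcal M$ of harmonic
structures. By (H2), Lemma \ref{lem-mid} applies with ${\mathcal A}={\rm Aut}(Q,D)$.
It gives an invariant harmonic structure $h$, unique up to automorphisms of
$(Q,\rho,D)$. Then $\rho$ preserves $\nabla$ and $\psi$ separately. As $\sigma_X$
and $\sigma_G$ are anti-holomorphic, $\rho$ is anti-holomorphic for the structure
$\nabla^{0,1}$, and $\theta=\psi^{1,0}$ satisfies \eqref{real}. So $h$ determines a
quadruple with $D_h=D$. Hence $\mathcal T$ is also the set of classes of flat
pseudo-real $G$--bundles with completely reducible monodromy, and Lemma
\ref{lem-mon} gives (2).
\end{proof}

\begin{remark}\label{rem-num}
The condition $c_1(E(\chi))=0$ in \eqref{num} cannot be weakened to
$\deg E(\chi)=0$. Take $X={\mathbb{CP}}^1\times{\mathbb{CP}}^1$ with the sum of the
two Fubini--Study forms, $G={\mathbb C}^*$ and $c=1$, both involutions being
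complex conjugation. The line bundles ${\mathcal O}(k,-k)$, $k\in\mathbb Z$, are
real, stable, of degree zero and pairwise non-isomorphic, and their adjoint
bundles are trivial. But $\Gamma=\ZZ$, and each of $\Hom_c(\Gamma,\widetilde K)$ and
$\Hom_c(\Gamma,\widetilde G)$ is a single conjugacy class.
\end{remark}

\end{document}
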